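\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\ZZ{\mathbf Z}

\begin{document}
\title{On the Harris--Mumford conjecture in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-th gonality of a curve is the least slope of a semistable bundle $E$ of rank at most $n$ with $h^0(E)\ge 2\rk E$. We compute it from the Picard lattice for every smooth curve of genus $g\ge 11$ on any $K3$ surface when $2\le n\le\sqrt g$, and for all $n\ge2$ when $g\ge200$. It is constant in the linear system and exceeds the corresponding Clifford index by exactly two. Thus, in contrast with rank one, no curve is exceptional.
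\end{abstract}
\maketitle

\section{Introduction}

Harris and Mumford expected linearly equivalent smooth curves on a complex $K3$ surface to have the same gonality. This fails in genus $10$, where Donagi and Morrison \cite{DM} found a linear system containing both plane sextics and bielliptic curves. By work of Ciliberto and Pareschi \cite{CP} and Knutsen \cite{Kn}, it fails nowhere else. The Clifford index is always constant, by Green and Lazarsfeld \cite{GL}. One has $\gon C=\Cliff C+2$ except for the \emph{exceptional} curves, which occur on $K3$ surfaces in infinitely many genera \cite{ELMS} and are classified in \cite{Kn}.

We answer the same questions for vector bundles. For a bundle $E$ of slope $\mu(E)$ on a smooth curve $C$, put
\[\gamma(E)=\mu(E)-2h^0(E)/\rk E+2 .\]
Following Lange and Newstead \cite{LN}, say that $E$ \emph{contributes} if it is semistable and $h^0(E),h^1(E)\ge2\rk E$. Define
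\begin{align*}
\gon_nC&=\min\{\mu(E): E\text{ semistable},\ \rk E\le n,\ h^0(E)\ge2\rk E\},\\
\Cliff_{\le n}C&=\min\{\gamma(E): E\text{ contributes},\ \rk E\le n\}.
\end{align*}
For $n=1$ these are the classical invariants. For $n\ge2$ they can be smaller, as shown by the counterexamples to Mercat's conjecture on $K3$ surfaces \cite{FO,FL}.

Let $C$ lie on a $K3$ surface $S$ and let $L=\O_S(C)$. Call $(r,H,s)\in\ZZ\times\Pic S\times\ZZ$ \emph{admissible} if
\[1\le r\le s,\qquad H^2\ge 2rs-2,\qquad 0<H.L\le rL^2/2 .\]
Its \emph{value} is $(H.L-2s)/r$. Let $\lambda_n=\lambda_n(S,L)$ be the least value of an admissible triple with $r\le n$, or $+\infty$ if there is none.

\medskip
\noindent{\bf Theorem 1.} {\it Let $C$ be a smooth curve of genus $g\ge11$ on a $K3$ surface $S$, and let $n\ge2$. Assume that $n^2\le g$ or that $g\ge200$. Then
\[\gon_nC=\lambda_n(S,\O_S(C))+2 .\]
In particular, all smooth curves in $|C|$ have the same $n$-th gonality.}
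\medskip

There is no assumption on $\Pic S$, and $C$ need not be ample or general. For instance, for all $g\ge11$,
\[\gon_2C=2+\min\Big\{\Cliff C,\ \tfrac12H.C-\big\lfloor\tfrac{H^2+2}4\big\rfloor\ :\ H^2\ge6,\ 0<H.C\le C^2\Big\}.\]
The bound $g\ge11$ is sharp (Remark \ref{rem}). I do not know whether the theorem holds when $11\le g<200$ and $n>\sqrt g$.

The second result says that exceptional curves disappear in higher rank.

\medskip
\noindent{\bf Theorem 2.} {\it Under the same hypotheses, $\gon_nC=\Cliff_{\le n}C+2$.}
\medskip

The closest earlier work concerns Clifford indices. For curves generating $\Pic S$, Bakker and Farkas \cite{BF} computed the Clifford index in rank two, and Feyzbakhsh and Li \cite{FL} computed it in rank $n\le\sqrt g$. A different extension of \cite{GL}, within rank one, is due to Haburcak \cite{Ha}.

The note is organised as follows.

Section \ref{S:useful} contains numerical lemmas. In Section \ref{S:cliff} we show that $\Cliff_{\le n}C=\lambda_n$, which bounds the gonality from below. The method is to filter a Lazarsfeld--Mukai bundle, as in \cite{La,GL,BF}.

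Section \ref{S:secant} is the heart of the note. The bundle computing the Clifford index has rank $r$ and $2r+t$ sections, and we need a subsheaf of colength $2t$ that retains $2r$ of them. In rank one, the $2t$ points are the base points of a pencil on $S$ \cite{DM,CP}. In higher rank, $2r$ general sections are expected to have no base points. We use instead the sections occurring in a skew-symmetric relation of rank $2r$. Their base loci form a Lagrangian subvariety of $S^{[2t]}$, and we show that a general curve contains one of them.

The theorems are deduced in Section \ref{S:proof}.

\section{Some useful results}\label{S:useful}

Throughout, $g\ge11$ and $\ell=L^2=2g-2$. Degrees and slopes on $S$ are taken with respect to the big and nef class $L$. The theorem of Green and Lazarsfeld, in the form used in \cite[\S4]{Kn}, says that
\begin{equation}\label{GL}
\Cliff C=\min\{\lambda_1,\lfloor\ell/4\rfloor\}.
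\end{equation}
The triple $(2,L,\lfloor g/2\rfloor)$ has value $\lfloor \ell/4\rfloor$, so $\lambda_n\le\Cliff C\le\ell/4$ for $n\ge2$. By \cite[Prop.~2.6]{LN},
\begin{equation}\label{LN}
\Cliff_{\le n}C\ge\min\{\Cliff C,2\}.
\end{equation}

Consider an admissible triple and put $\mu=H.L/r$. The Hodge index theorem gives $2s/r\le\mu^2/\ell+2/r^2$. As $\mu-\mu^2/\ell$ increases on $[0,\ell/2]$, the value is at least
\begin{equation}\label{hodge}
\sqrt{(2+\zeta-2/r^2)\ell}-2-\zeta\qquad\text{for every }0\le\zeta\le2(s-r)/r .
\end{equation}
For $r\ge2$ it therefore exceeds $2$. \emph{Until Section \ref{S:proof} we assume $\Cliff C\ge3$}, so that $\lambda_n>2$ for all $n$.

From now on a \emph{triple} is any $v=(r,H,s)$ with $r\ge1$, $H^2\ge2rs-2$ and $a:=H.L>0$. We use the additive function $\delta(v)=a-2r-2s$. Given a real number $\gamma$ with $2\le\gamma<\ell/4$, put
\[u=\gamma-2,\qquad y=\gamma+2 .\]
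Note that $\ell/2-y>u\ge0$.

\begin{lemma}\label{W}
Let $\gamma<\lambda_m$, and let $v$ be a triple with $r\ge m$ and $a\le m(\ell-y)$. If $s\ge m$ or $a\ge ry$, then $\delta(v)>mu$. Consequently every triple with $r,s\ge m$ has $a>my$.
\end{lemma}

\begin{proof}
If $s<m$, then $\delta(v)\ge r\gamma-2m+2>mu$. If $s\ge m$, replace $v$ by $(m,H,r+s-m)$, which is a triple with the same $\delta$. If $a\le m\ell/2$, it is admissible and we are done. Otherwise $(m,mL-H,s+m\ell/2-a)$ is a triple with the same $\delta$ and degree in $[my,m\ell/2]$, and one of the previous cases applies to it. For the last assertion, $a\le my$ would give $a\ge\delta(v)+4m>my$.
\end{proof}

In the rest of this section, $n\ge2$ and $2\le\gamma<\lambda_n$. From $a^2\ge2\ell(rs-1)$ we get
\begin{equation}\label{72}
r,s\ge3\ \text{ and }\ a\le s\ell/2\quad\Longrightarrow\quad a\ge4r-4/s>7r/2 .
\end{equation}

\begin{lemma}\label{slope}
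Let $b\ge2$ and $\nu=\min\{\gamma+2b-2,\ell/2\}$. A triple with $r\le(b-1)s$ satisfies either $a>r\nu/(b-1)$, or both $a>7r/2$ and $a>\min\{n\gamma+2r,n\ell/2\}$.
\end{lemma}

\begin{proof}
Let $m=\min\{r,s\}\ge r/(b-1)$. The first alternative holds if $a>m\ell/2$, so assume $a\le m\ell/2$. If $m\le n$, Lemma \ref{W} gives $a>m\gamma+2r$, and the first alternative holds again. If $m>n$, the second follows from \eqref{72} and Lemma \ref{W} in rank $n$.
\end{proof}

The next lemma controls triples of rank greater than $n$.

\begin{lemma}\label{descent}
Let $1\le p\le n$, $m=n+p$ and $j=\lceil p/2\rceil$. Let $v$ be a triple with $r,s\ge m$ and $a\le n\ell-(n-p)y$. Put $\pi=mu-\delta(v)$ and $\tau=r+s-2m$. Then the inequalities
\[\pi\ge0,\qquad \tau\ge pu/2,\qquad \tau\ge j(u-\pi/n)\]
cannot all hold. In particular, we cannot have both $\pi\ge0$ and $\tau\ge ju$.
\end{lemma}

\begin{proof}
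Suppose they hold. Put $m'=m-2j\in\{n-1,n\}$ and $G=H-jL$. From $a=my+2\tau-\pi$ and $H^2\ge2m(m+\tau)-2$ we obtain
\begin{align*}
G^2&\ge2m'^2-2+2m'(\tau-ju)+2j\pi+j^2(\ell-4\gamma),\\
G.H&\ge2mm'-2+\Theta,\qquad\text{where }\Theta=2(m-j)\tau+j\pi-jmu .
\end{align*}
Let $c=\lfloor\ell/4\rfloor>\gamma$ and $s'=m'+\max\{0,\tau-j(c-2)\}$. The first line gives $G^2>2m's'-2\ge0$; when $s'=m'$, this uses $\tau\ge j(u-\pi/n)$.

If $\pi\ge u$, then $2\tau\ge(2j-1)u$ gives $\Theta\ge(j-1)m'u\ge0$. If $\pi\le u$, then
\[\Theta\ge j\pi\big(m'+1-2(m-j)/n\big)\ge0,\]
because $2(m-j)/n\le3$, and $2(m-j)/n=2$ when $m'=1$. So $G.H>0$. Hence $G$ lies in the positive cone, and $v'=(m',G,s')$ is a triple. Moreover
\[G.L\le m'(\ell-y)-(p-j)(\ell-2y),\qquad \delta(v')\le m'u+j(2\gamma+2c-\ell)-\pi\le m'u .\]
This contradicts Lemma \ref{W}.
\end{proof}

Every torsion free sheaf $F$ on $S$ has a \emph{stable filtration} $0=F_0\subset\dots\subset F_N=F$, whose factors are torsion free, $\mu$-stable and of non-increasing slopes. To obtain it, choose successively a saturated subsheaf of maximal slope and minimal rank. The factors are simple, so those of positive slope have Mukai vectors $(\rk,c_1,\chi-\rk)$ that are triples.

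Suppose that $F$ is locally free and globally generated off a finite set, and that $h^0(F^\vee)=h^1(F)=0$. Then all factors have positive slope. Indeed, the last one has nef determinant. If its degree were zero, its determinant and then its double dual would be trivial, giving $h^0(F^\vee)\neq0$. It follows that $h^2(F_i)=0$ and $h^0(F/F_i)=\chi(F/F_i)$.

\begin{lemma}\label{sections}
Let $b\ge2$ with $\nu:=\gamma+2b-2\le\ell/2$. Let $\G$ be a globally generated torsion free sheaf with $\deg\G\le n\nu$, all of whose subsheaves have slope at most $\nu$. Then
\[h^0(\G)-\rk\G\le(b-1)\deg\G/\nu .\]
\end{lemma}

\begin{proof}
First let $\G'$ be any globally generated torsion free sheaf whose subsheaves all satisfy $h^0\le b'\rk$, where $b'\ge2$. Suppose $k:=h^0(\G')-\rk\G'>0$. We claim that
\begin{equation}\label{claim}
\deg\G'>\nu'\min\{n,k/(b'-1)\},\qquad\text{where }\nu'=\min\{\gamma+2b'-2,\ell/2\}.
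\end{equation}
The dual $F$ of the kernel of $H^0(\G')\otimes\O_S\to\G'$ has rank $k$ and is as in the preceding paragraph. Let $Q$ be its last factor, with vector $(r,H,s)$. As $h^0(Q)=r+s$, we have $Q^\vee\subset W\otimes\O_S$ for some $W\subset H^0(\G')$ with $\dim W\le r+s$. The subsheaf generated by $W$ has rank at most $\dim W-r$, so $\dim W\le b'(\dim W-r)$. Hence $r\le(b'-1)s$. Since $Q$ has the least slope among the factors, Lemma \ref{slope} gives \eqref{claim}.

Now let $b'$ be the maximum of $h^0/\rk$ over the subsheaves of $\G$. It is attained by a globally generated $\G'$, and $\deg\G'\le\deg\G$ since $\G/\G'$ is globally generated. If $b'>b$, then \eqref{claim} gives $\deg\G'>\nu\min\{n,\rk\G'\}$, contrary to the hypotheses. So \eqref{claim} applies to $\G$ and $b$, and the lemma follows.
\end{proof}

\section{The lower bound}\label{S:cliff}

\begin{prop}\label{lower}
For $n\ge2$ we have $\Cliff_{\le n}C\ge\lambda_n$.
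\end{prop}

\begin{proof}
Let $E$ compute $\gamma:=\Cliff_{\le n}C\ge2$, with slope $\mu\le\ell/2$, and suppose $\gamma<\lambda_n$. Replacing a line bundle $E$ by $E^{\oplus2}$ and decreasing $n$, we may assume $\rk E=n$. Put $E'=\omega_C\otimes E^\vee$, $h^0(E)=\beta n$ and $h^0(E')=\beta'n$. Then
\[2\le\beta\le\beta',\qquad\beta+\beta'=\ell/2-u,\qquad\beta'-2\ge u/2 .\]
Apply the minimality of $\gamma$ to the Harder--Narasimhan factors of subsheaves. This shows that subsheaves of $E$ satisfy $h^0\le\beta\rk$, that subsheaves of $E'$ satisfy $h^0\le\beta'\rk$, and that $E$ and $E'$ are globally generated.

With $V=H^0(E)$, define the Lazarsfeld--Mukai bundle $F$ by
\[0\to F^\vee\to V\otimes\O_S\to E\to0,\qquad 0\to V^\vee\otimes\O_S\to F\to E'\to0 .\]
Its Mukai vector is $(\beta n,nL,\beta'n)$. Take a stable filtration $(F_i)$, with triples $(r_i,H_i,s_i)$, degrees $a_i$ and slopes $\mu_1\ge\dots\ge\mu_N>0$. Then
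\begin{equation}\label{sum}
\textstyle\sum a_i=n\ell,\qquad\sum\delta_i=2nu .
\end{equation}

\emph{Step 1: for every $i$,}
\begin{equation}\label{HT}
\sum_{k\le i}s_k\le(\beta'-1)\sum_{k\le i}r_k,\qquad\sum_{k>i}r_k\le(\beta-1)\sum_{k>i}s_k .
\end{equation}
Let $\rho=\rk F_i$, $W=V^\vee\cap H^0(F_i)$ and $d=\dim W$. Suppose $W^\perp\subset V$ generates a subsheaf of $E$ of rank $n-e$. Then $d\ge\beta e$. Let the image of $F_i\to E'$ have rank $n-f$. Consider the exact sequence
\[0\to E^\vee\to V^\vee\otimes\O_C\to F|_C\to E'\to0 .\]
The image of $W\otimes\O_C$ in $F_i|_C$ has rank $d-e$ and maps to zero in $E'$. Hence $n-f\le\rho-d+e$. Also $\chi(F_i)\le h^0(F_i)\le d+\beta'(n-f)$.

As $1+\beta'/\beta\le\beta'$, we get $\chi(F_i)\le\beta'\rho$, which is the first inequality. We also get $\sum_{k>i}s_k\ge\beta'f+\rho-d$, while $\beta n-\rho\le\beta f+(\beta-1)(\rho-d)$. This gives the second.

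\emph{Step 2: $\mu_1\le\ell-y$.}
The inclusion $V\otimes\O_S(-C)\subset F^\vee$ gives a generically surjective map $V\otimes\O_S\to F_1^\vee\otimes L$. Let $\G$ be its image. On $C$ the map factors through $E$; let it have rank $r'\le n$ there. Then
\[h^0(\G)\ge\beta r'\ge2r',\qquad \deg\G\le r_1(\ell-\mu_1)-(r_1-r')\ell .\]
If $\mu_1>\ell-y$, then all subsheaves of $\G$ have slope less than $y$, and $\deg\G<(2r'-r_1)y\le ny$. This contradicts Lemma \ref{sections} with $b=2$.

\emph{Step 3: weights.}
Call a factor \emph{high} if $\mu_i\ge y$ and \emph{low} otherwise. Its \emph{weight} $w_i$ is $r_i$ if it is high, and $\max\{s_i,0\}$ if it is low. Let $\rho$ be the total rank of the high factors, and $\sigma$ the sum of the $s_i$ over the low ones. By \eqref{HT},
\[\beta'n\le(\beta'-1)\rho+\sigma,\qquad \beta n\le\rho+(\beta-1)\sigma .\]
Using the first inequality if $\rho\le n$ and the second otherwise, we get $\sum w_i\ge\rho+\sigma\ge2n$.

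By \eqref{HT} and Lemma \ref{slope}, either $\mu_N>\mu/(\beta-1)$, whence $1-2/\mu_N>2\gamma/\ell$, or $1-2/\mu_N>3/7$. We have $\ell-y\ge\ell/2$, and also $\ell-y\ge\max\{3\gamma-2,18-\gamma\}\ge7\gamma/3$. So in both cases
\begin{equation}\label{kappa}
(1-2/\mu_N)(\ell-y)\ge\gamma .
\end{equation}

We claim that $w_i\le n$ implies $\delta_i>w_iu$ and $a_i\ge w_iy$. For high factors this is Lemma \ref{W}. For low factors with $s_i\le0$ it holds because $\mu_N>2$. A low factor with $1\le s_i\le n$ has $r_i>s_i$ and $a_i>s_iy$, by the last assertion of Lemma \ref{W}. Then $\delta_i>s_iu$ follows from that lemma if $a_i\le s_i(\ell-y)$, and from \eqref{kappa} otherwise.

Similarly, a factor with $w_i>n$ has $r_i>n$ and $a_i>ny$, and it has $\delta_i>nu$ if $a_i\le n(\ell-y)$.

Comparing with \eqref{sum}, we see that exactly one factor $v=(r,H,s)$ has weight greater than $n$, and that the others have total weight $w<n$. Put $p=n-w$ and $m=n+p$. Then $v$ has weight at least $m$ and degree $a\le n\ell-wy$. In the notation of Lemma \ref{descent},
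\[\pi=\textstyle\sum(\delta_i-w_iu)\ge0,\]
where the sum is over the other factors.

\emph{Step 4: $v$ is not high.}
Otherwise $r\ge m$. Also $s\ge m$, since $s<m$ would give $\delta(v)\ge r\gamma-2m+2>mu$. The other high factors have $r_i+s_i=(a_i-\delta_i)/2\le w_i(\ell/2-\gamma)$. By \eqref{HT}, the low factors have $\sum(r_i+s_i)\le\beta\sigma\le(\ell/2-\gamma)\sigma$. Hence
\[\tau\ge n(\ell/2-u)-w(\ell/2-\gamma)-2m=p(\ell/2-y)\ge pu ,\]
contradicting Lemma \ref{descent}.

\emph{Step 5: $v$ is not low.}
Otherwise \eqref{HT} gives
\[s-m\ge(\beta'-2)(p+w-\rho)\ge(p+w-\rho)u/2 .\]
Suppose $r=n+p'<m$. Then $a<ry\le n\ell-(n-p')y$, $\delta(v)<ru$ and $s-r\ge\lceil p'/2\rceil u$. This contradicts Lemma \ref{descent} for $p'$.

So $r\ge m$, and the same lemma forces $w=\rho$. It also forces $a\le m\ell/2$, since otherwise $2\tau=a-my+\pi>mu\ge2pu$. By \eqref{72}, $v$ has slope greater than $3$.

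As $w=\rho$, the other low factors have $s_i\le0$. They precede $v$, because $s_N>0$ by \eqref{HT}. So their total rank $r'$ is at most $\pi$. Now $r-m=(\beta-2)n-r'\ge0$, and therefore
\[\tau\ge\tfrac pn(r-m)+p(\beta'-2)=p(\ell/2-y-r'/n)\ge p(u-\pi/n).\]
Since also $\tau\ge pu/2\ge0$, this contradicts Lemma \ref{descent}.
\end{proof}

Call an admissible triple $v=(r,H,s)$ with $r\le n$ \emph{optimal} if it has value $\lambda_n$, if $r$ is minimal with this property, and if $s$ is then minimal.

\begin{prop}\label{restr}
Suppose $\lambda:=\lambda_n<\Cliff C$, and let $v$ be optimal. There is a $\mu$-semistable torsion free sheaf with Mukai vector $v$. Any such sheaf $\E$ is $\mu$-stable and locally free, and $h^1(\E)=0$. For every smooth $C\in|L|$, the bundle $\E|_C$ is semistable, and $H^0(\E|_C)=H^0(\E)$ has dimension $r+s$.
\end{prop}

\begin{proof}
For an ample polarization, existence is \cite[Thm.~10.2.7]{Hu}. Apply it to $L+\epsilon A$ with $A$ ample. Walls are locally finite in the positive cone \cite[\S4.C]{HL}, so for small $\epsilon>0$ the resulting sheaf is also $L$-semistable. By optimality, applied to its stable factors and to its double dual, $\E$ is stable and locally free.

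Put $\mu=a/r$ and $\beta=1+s/r$. Apply Lemma \ref{sections} with $\nu=\mu$, and let $\gamma$ tend to $\lambda$. We find that every globally generated $\G\subset\E$ satisfies $h^0(\G)-\rk\G\le(\beta-1)\deg\G/\mu$.

Let $E''$ be the last Harder--Narasimhan factor of $\E|_C$, of rank $r-r'$. Let $\G$ be generated by the sections of $\E$ that vanish in $E''$, and let $\rho=\rk\G$. Along $C$ the inclusion $\G\to\E$ drops rank by at least $k=\max\{\rho-r',0\}$. So $\deg\G\le\rho\mu-k\ell$, and
\[h^0(\G)\le\beta\rho-2(\beta-1)k\le\beta r' .\]
As $h^0(\E)\ge\chi(\E)=\beta r$, we get $h^0(E'')\ge\beta\rk E''$. Thus $E''$ contributes and $\gamma(E'')\le\lambda$. Proposition \ref{lower} and optimality give $E''=\E|_C$ and $h^0(E'')=\beta r$. Finally, $H^0(\E\otimes L^{-1})=0$ by stability.
\end{proof}

Together, the two propositions give $\Cliff_{\le n}C=\lambda_n$.

\section{Subsheaves with $2r$ sections}\label{S:secant}

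In this section, $g$ and $n$ are as in Theorem 1, $\lambda=\lambda_n<\Cliff C$, and $v=(r,H,s)$ is optimal, so that $r\ge2$. We assume $t:=s-r>0$ and put
\[z=2t,\qquad u=\lambda-2,\qquad y=\lambda+2,\qquad\text{so that } a=ry+z .\]
Let $\E$ be as in Proposition \ref{restr} and let $U=H^0(\E)$. A \emph{secant} on $C$ is a quotient of $\E|_C$ of length $z$ whose kernel has at least $2r$ sections.

\begin{prop}\label{main}
We have $\gon_nC\le y$.
\end{prop}

We begin with the numerical possibilities. Put $q=\ell-2a+2rs-2$.

\begin{lemma}\label{types}
One of the following holds:
\begin{itemize}
\item[(A)] $z+2r<\lambda$, or else $z\le14$ and $g\ge200$;
\item[(B)] $r\ge3$, $a\le\ell$, $rs\le g$, and either $q<0$ or $a=\ell$.
\end{itemize}
In case {\rm(A)} we have $z<\lambda$ and $\ell\ge4z+9$. In both cases $y+z\le\ell-y$.
\end{lemma}

\begin{proof}
Suppose $r^2>g$. Then $g\ge200$, so $\alpha:=\sqrt{g-1}>14$. Put $x=\lfloor r/\alpha\rfloor$ and $m=\lfloor x\alpha\rfloor$. Then $(r-1)/2\le m\le r$, and $(m,xL,m)$ is admissible. Hence $\lambda+2<2\alpha(1+2/(r-1))$. If $z\ge16$, then \eqref{hodge} with $\zeta=16/r$ gives $\lambda+2\ge2\alpha(1+3/r)-16/r$. These two bounds are incompatible, so (A) holds.

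Suppose $r^2\le g$. We first show that $a\le\ell$. Otherwise $b:=a-\ell>0$ and $r\ge3$. With $s_0=\lfloor g/r\rfloor$ we have
\[r(s-s_0)\le r-1+b+(H-L)^2/2 .\]
If $b\le4$, then $(H-L)^2\le-2$, because $\lambda_1\ge3$. By the Hodge index theorem, $(H-L)^2\le2$ if $5\le b\le7$, and $(H-L)^2\le b(r-2)/2$ if $b\ge8$. In each case $s-s_0\le b/2$. The admissible triple $(r,L,s_0)$ then contradicts optimality.

So $a\le\ell$, and hence $rs\le g$. If $a<\ell$ and $q\ge0$, then $H$ and $L-H$ both have nonnegative square and positive degree. Hence
\[\lambda<\lambda_1\le a-H^2-2\le r\lambda-2(r-1)s ,\]
which gives $z+2r=2s<\lambda$. Otherwise (B) holds, since $r=2$ would give $\lambda\ge\lfloor\ell/4\rfloor$.

The last assertions follow from $4\lambda<\ell$, from \eqref{hodge}, and in case (B) from $z\le2g/r-2r$.
\end{proof}

\begin{lemma}\label{nosub}
Every nonzero subsheaf of $\E|_C$ of rank less than $r$ has $h^0<2\rk$. If $C$ has a secant, then $\gon_nC\le y$.
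\end{lemma}

\begin{proof}
Let $E_1$ be a saturated counterexample of minimal rank. Its last Harder--Narasimhan factor contributes, so it has slope greater than $y$. Thus all Harder--Narasimhan factors of $E_1$ and of $\E|_C/E_1$ have slope at least $y$, and therefore at most $y+z\le\ell-y$. Each of them has $\gamma>\lambda$: by optimality if it contributes, and by these slope bounds if it does not. This contradicts $\gamma(\E|_C)=\lambda$.

The kernel of a secant has slope $y$. By the first part, its last Harder--Narasimhan factor has $h^0\ge2\rk$.
\end{proof}

In particular:
\begin{equation}\label{sub}
\text{if $0\ne W\subset U$ generates a subsheaf of $\E$ of rank $\rho<r$, then $\dim W<2\rho$.}
\end{equation}

\subsection*{Change of surface}
The Quot scheme of length $z$ quotients of $\E|_C$ is smooth and projective of dimension $rz=2rt$. Secants form the locus where the map from $U$ to the tautological bundle has rank at most $t$. This locus has expected dimension zero. Its Thom--Porteous number $P$ is a Chern number of the tautological bundle. By deformation invariance, $P$ depends only on $(g,r,a,t)$. If $P\neq0$, then secants exist. Conversely, $P>0$ if in one example with these invariants the set of secants is finite and nonempty.

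Call the case $r=3$, $a=\ell$, $g\in\{3s,3s+1\}$ \emph{special}.

In the non-special case, consider the lattice with basis $L',H'$, where
\[L'^2=\ell,\qquad L'.H'=a,\qquad H'^2=2rs-2,\]
and divide it by its radical. The result is the Picard lattice of a $K3$ surface $S'$ \cite[Cor.~14.3.1]{Hu}. After reflections, we may assume that $L'$ is nef and that $H'$ is nonnegative on curves orthogonal to $L'$. The homomorphism $L'\mapsto L$, $H'\mapsto H$ is well defined, preserves degrees and does not decrease squares. Hence $S'$ has no isotropic class of degree one, so $L'$ is base point free. Moreover, by \eqref{GL}, the hypotheses of this section hold on $S'$, with optimal triple $(r,H',s)$. It suffices to show that a general curve in $|L'|$ has a finite nonempty set of secants.

In the special case, $L$ is primitive. Indeed, suppose $L=mH_0$ with $m\ge2$ and $H_0^2=2k$. Then $\lambda\ge(4m^2k-2)/9$. But $(1,H_0,k+1)$ has smaller value if $m\ge3$, and $(2,H_0,\lfloor(k+1)/2\rfloor)$ has smaller value if $m=2$.

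So in this case $(S,C)$ is a specialization of pairs $(S',C')$ with $\Pic S'=\ZZ L'$ and $C'\in|L'|$, on which $(3,L',s)$ is optimal. The invariant $\gon_n$ can only drop under specialization, by properness of the relative moduli space of semistable bundles. It therefore suffices to find a secant on a general $C'\in|L'|$, for some choice of $\E$.

\emph{We now work on $S'$ and drop the primes.} Thus $H^2=2rs-2+2e$, where $e=1$ in the special case with $g=3s+1$, and $e=0$ otherwise. When $e=0$, the stable bundle $\E$ is unique, since $\chi(\E,\E)=2$.

\begin{lemma}\label{curves}
There is at most one irreducible curve of degree $\le z$ in case {\rm(A)}, and at most one of degree $\le\ell/2$ in case {\rm(B)}. If it exists, it is a $(-2)$-curve $\Gamma$. In case {\rm(B)} we then have $\Gamma=\pm(L-H)$.
\end{lemma}

\begin{proof}
(B) We may assume $q<0$, as otherwise $\Pic S=\ZZ L$. Let $N=xL+x'(L-H)$ be such a curve. Then $x'\ne0$ and
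\[-2\le N^2=(2xN.L-x^2\ell)+x'^2q .\]
The bracket is nonpositive. So it vanishes, $q=-2$ and $x'=\pm1$. Hence $x=0$, or $x=1$ and $N.L=\ell/2$. The latter is impossible, since $H^2>0$ and $(2L-H).L\ge\ell$.

(A) As $z<\lambda_1$, any such curve is a $(-2)$-curve. Suppose there are two, with intersection number $k$ and sum $N$. Since $\Pic S$ has rank two, $k\ge3$. So $N^2=2k-4\ge2$ and $\sqrt{2\ell}\le N.L\le2z$. This excludes the case $z\le14$, $g\ge200$. The triple $(1,N,k-1)$ now gives
\[z+2r<\lambda<N.L-2k+2\le2z-2k+2 .\]
Since $L$ is nef, we also have $(N.L)^2\le(k^2-4)\ell/2$.

If $k\ge5$, then $(2,N,2)$ has value less than $\lambda$, which is impossible.

If $k=3$, then $z>2r$, and \eqref{hodge} gives $\lambda\ge\sqrt{7\ell/2}-4$. But $\lambda<\sqrt{5\ell/2}-4$.

If $k=4$, then $z\ge6r$. This follows from the display if $r=2$, and from the triple $(3,2N,3)$ if $r\ge3$. So $\ell>48$ and $\sqrt{15\ell/2}-8\le\lambda<\sqrt{6\ell}-6$, which is again impossible.
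\end{proof}

We put $\Gamma=0$ if there is no such curve. In all cases, an effective divisor of degree at most $z$ is a multiple of $\Gamma$.

\subsection*{Base loci of $2r$ sections}
Let $V\subset U$ have dimension $2r$. By \eqref{sub}, it generates a subsheaf $\E_V$ of rank $r$. Let $Q$ be the dual of the kernel of $V\otimes\O_S\to\E_V$, and let $\E_1=\E_V^{\vee\vee}$. Then $c_1(Q)=c_1(\E_1)=H-D$ with $D\ge0$.

\begin{lemma}\label{length}
We have $D.L+\operatorname{length}(\E_1/\E_V)\le z$. If equality holds, then $D=0$, and $Q$ is stable with Mukai vector $v$.
\end{lemma}

\begin{proof}
By \eqref{sub}, the image of $V$ in the sections of a rank $\rho$ torsion free quotient of $\E_1$ has dimension at least $2\rho$. The same holds for $V^\vee$ and $Q$. Indeed, if the image is $W^\vee$, then $W\subset V$ generates a subsheaf of rank at most $\dim W-\rho$.

Apply Lemma \ref{sections}, with $b=2$ and $\gamma$ close to $\lambda$, to the subsheaves generated by these sections in the last stable factors of $\E_1$ and $Q$. It shows that all stable factors of $\E_1$ and $Q$ have slope at least $y$. Hence their slopes are at most $y+z\le\ell-y$.

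By Lemma \ref{W}, a factor of rank $\rho$ has $\delta\ge\rho u$, with strict inequality if $\rho<r$. Therefore $2\ch_2(\E_1)$ and $2\ch_2(Q)$ are at most $z-D.L$. The inequality follows, because $\E_1/\E_V$ has length $\ch_2(\E_1)+\ch_2(Q)$.

If equality holds, both bundles are stable, and their vectors are admissible of value $\lambda$. The minimality of $s$ gives $D.L=0$, and then $(H-D)^2\ge2rs-2$. As $D$ is a multiple of $\Gamma$ and $H.D\ge0$, we conclude that $D=0$.
\end{proof}

\begin{lemma}\label{h1}
We have $h^1(\E\otimes\E)=0$.
\end{lemma}

\begin{proof}
By Serre duality, we must split any extension $0\to\E^\vee\to\mathcal V\to\E\to0$. As $h^0(\E^\vee)=h^1(\E^\vee)=0$, we have $H^0(\mathcal V)=H^0(\mathcal V^\vee)=U$. This gives a bilinear form on $U$, of rank $k$ say.

The sections vanishing at a general point form an isotropic subspace of codimension $r$. So one of the two kernels of the form generates a subsheaf of rank at most $r-k/2$. If $k>0$, then \eqref{sub} gives $2r+t-k\le2r-k$, which is false.

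So the form vanishes. The subsheaves of $\mathcal V$ and $\mathcal V^\vee$ generated by global sections are then orthogonal, and both have rank $r$. Thus the extension splits over the subsheaf of $\E$ generated by $U$.

It remains to see that this subsheaf has finite colength. Its double dual $\E'$ has $c_1=H-D'$, and $D'$ is a multiple of $\Gamma$ by Lemma \ref{length}. Suppose $D'\ne0$. Then $U$ does not generate $\E|_\Gamma$ generically. As $h^1(\E|_\Gamma)=h^2(\E(-\Gamma))=0$ by stability, there are two possibilities: $\E|_\Gamma$ has a summand $\O_\Gamma(-1)$, or $h^1(\E(-\Gamma))\neq0$. We exclude both at once.

Let $\E_U$ be the subsheaf generated by $U$, and let $M$ be the dual of the kernel of $U\otimes\O_S\to\E_U$. The quotient $\E/\E_U$ has $h^1=0$, since $h^1(\E)=h^2(\E_U)=0$. So $M$ has Mukai vector $(s,H-D',r')$ with $r'=r+\chi(\E/\E_U)\ge r$. As $H^0(\E_U)=U$, the bundle $M$ is of the type considered before Lemma \ref{sections}.

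Let $(s_1,H_1,r_1)$ be the vector of the last stable factor $M_1$ of $M$. As in the proof of Lemma \ref{sections}, $M_1^\vee\subset W\otimes\O_S$ with $\dim W\le s_1+r_1$. By \eqref{sub}, either $r_1\ge r$, or $s_1<r_1$.

If $s_1<r$, then $s_1<r_1$ in both cases, so all factors of $M$ have slope greater than $y$ by Lemma \ref{W}. If $s_1\ge r$, then $r_1\ge r$. In that case $\delta(M_1)\ge ru$, and all factors have slope at least $3$, because $a\le r\ell/2$ and $(H_1.L)^2\ge2\ell(r_1s_1-1)$.

In the first situation, Lemma \ref{W} gives $\delta\ge\min\{\rk,r\}u$ for every factor, strictly for factors of rank less than $r$. In the second, every factor other than $M_1$ has degree at most $z\le\ell-y$. It has $\delta>0$, by Lemma \ref{W} in rank one if the last entry of its vector is positive, and by its slope otherwise. On the other hand,
\[\delta(M)=ru-D'.L-2(r'-r)\le ru .\]
So $M=M_1$ is stable, $D'.L=0$ and $r'=r$. Then $(H-D')^2\ge2rs-2$, which forces $D'=0$ as in Lemma \ref{length}.

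Hence the extension splits off a finite set, and therefore on $S$.
\end{proof}

Let $\Omega\subset\mathbf P(U\otimes U)$ be the closed set of tensors of rank at most $2r$ with zero image in $H^0(\E\otimes\E)$. A tensor $\omega\in\Omega$ is a nondegenerate element of $V'\otimes V$ for unique subspaces $V,V'\subset U$. It gives a complex
\begin{equation}\label{cx}
\E^\vee\to V\otimes\O_S\to\E .
\end{equation}
The ranks of the two maps add up to at most $\dim V$. By \eqref{sub}, both ranks equal $r$ and $\dim V=2r$. Apply Lemma \ref{length} to $V$ and $V'$. It shows that on $S\setminus\Gamma$ the only homology of \eqref{cx} is a cokernel of length at most $z$. Let $Z_\omega$ be the zero-cycle of this cokernel.

\begin{lemma}\label{class}
Let $Y\subset\Omega$ be a complete curve. Let $\Sigma\subset S$ be a closed set of dimension at most one, off which \eqref{cx} is exact for all $\omega\in Y$. Then $H$ is a rational combination of the curves in $\Sigma$.
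\end{lemma}

\begin{proof}
Pass to the normalization of $Y$. The complexes form a family
\[\E^\vee\boxtimes\O_Y(-1)\to\O_S\boxtimes\mathcal V\to\E\boxtimes\O_Y ,\]
where $\mathcal V$ is the tautological bundle. The component of its $\ch_2$ in $H^2(S)\otimes H^2(Y)$ is $(\deg Y)H$. The family is exact on $(S\setminus\Sigma)\times Y$, so $H$ vanishes in $H^2(S\setminus\Sigma,\mathbf Q)$.
\end{proof}

In particular, $\omega\mapsto Z_\omega$ has finite fibres, since $H$ is not a multiple of $\Gamma$. In the Chow group, $Z_\omega$ differs from $2\ch_2(\E)$ by a cycle on the rational curve $\Gamma$.

Stratify $\Omega$ by the multiplicities in $Z_\omega=\sum_{i=1}^pm_ix_i$. On each stratum the class of $Z_\omega$ is constant. By Mumford's theorem \cite{Mu}, the form $\sum m_ix_i^*\eta$ vanishes there, where $\eta$ is the symplectic form of $S$. Hence
\begin{equation}\label{strata}
\text{a stratum with $p$ distinct points has dimension at most $p$.}
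\end{equation}

\begin{lemma}\label{lagr}
There is a smooth irreducible locally closed Lagrangian subvariety $\Lambda\subset S^{[z]}$ with the following property. Every $Z\in\Lambda$ is reduced and disjoint from $\Gamma$, and $\O_Z$ is the cokernel of $V\otimes\O_S\to\E$ for some $\E$ with vector $v$ and some $V\subset H^0(\E)$ of dimension $2r$. In particular, $H\otimes\I_Z$ is generated by $\wedge^rV$.
\end{lemma}

\begin{proof}
The skew-symmetric tensors of rank at most $2r$ form a projective variety of dimension $r(2r-1)+2rt-1$. By Lemma \ref{h1},
\[h^0(\wedge^2\E)\le\chi(\wedge^2\E)=r(r-1)+\tfrac12H^2+(r-2)t=2r^2-r-1+(2r-2)t+e .\]
So $\dim\Omega\ge z-e$. If $e=0$, then by \eqref{strata} and Lemma \ref{length}, a general point of a component of dimension at least $z$ has the required cokernel. We take for $\Lambda$ an open subset of the image of this component.

If $e=1$, the bundles $\E$ are parametrized by a $K3$ surface. The class $\ch_2$ of a quasi-universal family induces an isomorphism between the spaces of holomorphic two-forms \cite{Mk}. By \cite{Mu}, we can therefore choose a family of bundles $\E$ over a curve along which the rational equivalence class of $\ch_2(\E)$ is not constant. Each class then occurs at most countably often.

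The varieties $\Omega$ over this curve form a variety of dimension at least $z$, on which $\omega\mapsto Z_\omega$ still has finite fibres. The form $\sum m_ix_i^*\eta$ still vanishes, since by \cite{Mu} it is pulled back from the curve. We conclude as before.
\end{proof}

\subsection*{Curves through the base loci}
\begin{lemma}\label{system}
For $Z\in\Lambda$, the general member of $|L\otimes\I_Z|$ is integral. If $\Pic S$ has rank one, then the general member is smooth and the system defines a birational map.
\end{lemma}

\begin{proof}
Assume (A), or (B) with $r\ge4$. Then $\ell\ge4z+9$. Consider a minimal subscheme of length at most $z+2$ that fails to impose independent conditions on $|L|$. By \cite[Thm.~2.1]{BS}, it lies on an effective divisor $D$ with
\[D.L\le D^2+z+2\qquad\text{and}\qquad D.L<2z+4<\ell/2 .\]
In case (A), $z<\lambda_1$ forces $D^2<0$, so $D.L\le z$. In both cases $D$ is a multiple of $\Gamma$, by Lemma \ref{curves}. As $Z\cap\Gamma=\emptyset$, the sheaf $L\otimes\I_Z$ is globally generated and separates points off $Z\cup\Gamma$. Both assertions follow.

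Now assume (B) with $r=3$, so that $z=2s-6$.

Suppose $\Pic S$ has rank two and the general member is not integral. By Lemma \ref{curves}, $\Gamma$ is a fixed component and $q=-2$. As we are not in the special case, $a<\ell$ and $\Gamma=L-H$. A general $C'\in|H\otimes\I_Z|$ is smooth, of genus $3s=g-1-\Gamma.L\le g-2$. Since $h^0(H\otimes\I_Z)\ge g+1-z$, we get $h^0(\O_{C'}(Z))\ge3$.

This series has negative Brill--Noether number. By Lazarsfeld's argument \cite[\S1]{La}, $H$ is then a sum of two divisors that both move. One of them has degree at most $\ell/2$, contradicting Lemma \ref{curves}.

Finally suppose $\Pic S=\ZZ L$ and $H=L$. Then $L\otimes\I_Z$ is globally generated, and it defines a generically finite map because $z<\ell$. The degree of this map is not $2$, since $S$ has no involution \cite[Cor.~15.2.12]{Hu}. If the degree were at least $3$, then $Z$ and three points of a general fibre would give a $g^2_{z+3}$ on a smooth curve in $|L|$. As $3z+3<2g$, this contradicts \cite{La}.
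\end{proof}

For an integral $C\in|L|$, let $\Omega_C\subset\Omega$ be the closed set where $V\otimes\O_C\to\E|_C$ has a cokernel of length at least $z$.

For any $V\subset U$ of dimension $2r$, this length is at most $D.L+\operatorname{length}(\E_1/\E_V)$. If it is at least $z$, then equality holds in Lemma \ref{length}, and $\E/\E_V$ is an $\O_C$-module of length $z$. When $e=0$ we also get $Q\simeq\E$, so that $V$ comes from a point of $\Omega_C$. Thus, for $e=0$ and $C$ smooth, $\Omega_C$ maps onto the set of secants. Moreover, \eqref{cx} is exact off $C$ for every $\omega\in\Omega_C$.

\begin{proof}[Proof of Proposition \ref{main}]
After shrinking $\Lambda$, the incidence variety
\[I=\{(Z,C)\in\Lambda\times|L|: Z\subset C\}\]
is a projective bundle over $\Lambda$, of total dimension at least $g=\dim|L|$. Every smooth curve in the image of $I$ has a secant.

Suppose $\Pic S$ has rank two. Then $H$ is not a multiple of $L$, so $\Omega_C$ is finite for every integral $C$, by Lemma \ref{class}. By Lemma \ref{system}, the map $I\to|L|$ is generically finite, hence dominant. So a general curve has a finite nonempty set of secants, as required.

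Suppose $\Pic S$ has rank one. Let $\mathcal D$ be the closure of the image of $I$, and let $(Z,C)\in I$ be very general. By Severi's theorem \cite{CG}, the very general member of a linear system on a regular surface has simple Jacobian, provided the general member is smooth and the system defines a birational map. By Lemma \ref{system}, this applies to $C$.

Let $Y$ be the fibre of $I$ over $C$. At each $Z\in Y$, the space $T_C\mathcal D\subset H^0(\omega_C)$ consists of the sections whose restriction to $Z$ lies in the image of
\[T_Z\Lambda\to\textstyle\bigoplus_{x\in Z}N_{C/S,x}.\]
This is generic smoothness. Since $\Lambda$ is Lagrangian, the annihilator of this image is $T_Z\Lambda\cap\bigoplus_{x\in Z}T_xC=T_ZY$. So the differential of the Abel--Jacobi map sends $T_ZY$ onto the annihilator of $T_C\mathcal D$, which does not depend on $Z$.

The image of a component of $Y$ is therefore dense in a translate of an abelian subvariety of the Jacobian. This subvariety has dimension $\operatorname{codim}\mathcal D\le z<g$. By simplicity, $\mathcal D=|L|$. This settles the special case.

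In the non-special case, any $p\le z$ points impose independent conditions on $|L|$, by the first paragraph of the proof of Lemma \ref{system}. By \eqref{strata}, the set $\Omega_C$ is then finite for general $C$. So again a general curve has a finite nonempty set of secants.
\end{proof}

\section{Proof of Theorems 1 and 2}\label{S:proof}

We drop the assumption $\Cliff C\ge3$. We always have $\Cliff_{\le n}C=\lambda_n$. For $\Cliff C\ge3$ this was shown in Section \ref{S:cliff}. For $\Cliff C\le2$, both sides equal $\Cliff C$, by \eqref{GL}, \eqref{LN} and \eqref{hodge}. It remains to prove that $\gon_nC=\lambda_n+2$.

Let $E$ be semistable of rank at most $n$, with $h^0(E)\ge2\rk E$. Either $\mu(E)>g-1$, or $E$ contributes and $\mu(E)\ge\gamma(E)+2$. Hence $\gon_nC\ge\lambda_n+2$.

Suppose $\lambda_n<\Cliff C$, and take an optimal triple. The opposite inequality follows from Proposition \ref{restr} if $s=r$, and from Proposition \ref{main} if $s>r$.

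Suppose $\lambda_n=\Cliff C$. It is enough to show that $C$ is not exceptional. If it were, then \cite[Thm.~2]{Kn} would give $L\sim2D+\Gamma$, with
\[g=2D^2+2,\qquad D.L=2D^2+1,\qquad \Cliff C=D^2-1 .\]
As $g\ge11$, we have $D^2\ge6$. Then $(2,D,2)$ is admissible, of value $D^2-3/2<\Cliff C$, a contradiction. \qed

\begin{rem}\label{rem}
{\rm Theorem 1 fails for $g=10$ and $n=2$. In the Donagi--Morrison example, the bielliptic curves have $\gon_2=4$. On a plane sextic, a semistable rank two bundle of degree at most $8$ has no line subbundle with two sections. If it had four sections, its determinant would have at least five, by the lemma of Paranjape and Ramanan (see \cite{LN}). This contradicts Clifford's theorem, so the sextics have $\gon_2>4$.}
\end{rem}

\end{document}
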